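\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Ca}{$C^*$-algebra}
\newcommand{\psc}{positive scalar curvature}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bF}{\mathbb F}
\newcommand{\bE}{\mathbb E}
\newcommand{\HP}{\mathbb{HP}^2}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\fA}{\mathfrak A}
\newcommand{\Cl}{\mathcal C\ell}
\newcommand{\oH}{\overline H}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\scal}{\operatorname{scal}}
\newcommand{\inda}{\operatorname{ind}_{\mathrm a}}
\newcommand{\indt}{\operatorname{ind}_{\mathrm t}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{{\Ca}s and index theory on manifolds\\ with arbitrary Baas--Sullivan singularities}
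\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We attach a {\Ca} to a spin manifold with an arbitrary finite list $\Sigma$ of Baas--Sullivan singularities, and prove an index theorem for its real Dirac operator, with values in $KO$-theory with singularities $\Sigma$. The index obstructs \psc. Suppose the strata are simply connected and of dimension at least $5$. Then the index is the only obstruction, provided at most one singularity of positive dimension has a non-zero Stiefel--Whitney number. This covers every single singularity $P$. For general $\Sigma$ it is the only obstruction after multiplication by an explicit number of Bott manifolds.
\end{abstract}

\section{Introduction}

Let $\Sigma=(P_1,\dots,P_r)$ be a list of closed spin manifolds. A $\Sigma$-manifold, in the sense of Sullivan and Baas \cite{Baas}, is a manifold with corners whose $i$-th face is a product with $P_i$. When $\Sigma$ consists of one set of $k$ points, the index theory of such objects is the subject of the Freed--Melrose theorem \cite{FM}; see also \cite{Hig,Zh}. Rosenberg \cite{Ros} proved the real and complex forms of that theorem by means of a noncommutative {\Ca}. He also proved an index theorem for the non-bounding circle $\eta$, but that index sees only the singular stratum. He left open how to define the algebra for other singularities. Deeley \cite{Dee} later built geometric $K$-homology groups for one singularity with trivial stable normal bundle, and related them to analytic indices for $k$ points and the circle.

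Here we construct the algebra and prove the index theorem for every $\Sigma$ (Theorem \ref{thm:index}). There is no condition on the number of singularities, their normal bundles, or their metrics. The operators we treat are real spin Dirac operators with coefficients in a vector bundle; we do not consider general symbols.

The application is to \psc. Botvinnik \cite{Bot} extended Stolz's theorem \cite{St1} to the four lists $(\bZ/2)$, $(\eta)$, $(\bZ/2,\eta)$ and $(\bZ/2,\eta,\text{Bott})$. Botvinnik and Rosenberg \cite{BR} treated fibered $\bZ/k$- and $S^1$-singularities. With Piazza \cite{BPR} they treated one homogeneous link, assuming that the link or the singular stratum bounds in a suitable sense. Theorem \ref{thm:psc} gives a necessary and sufficient condition for any single $P$, which answers \cite[Question 5.2]{Ros} for simply connected spin manifolds. It does the same for any $\Sigma$ in which at most one $P_i$ of positive dimension fails to be an unoriented boundary. For the remaining $\Sigma$ we obtain the criterion only after multiplying by a specified power of a Bott manifold.

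Both results come from approximating $ko$, as an $MSpin$-module, by a module built from $\HP$-bundles. The $\HP$-transfer is due to Stolz \cite{St1,St2}, and its use with Bott periodicity to Kreck and Stolz \cite{KS}. Gluing positively curved pieces in the Baas--Sullivan pattern is the method of Jung and F\"uhring away from $2$; see \cite{RS,Fu}. The bottom cells of the Anderson--Brown--Peterson summands were used by Hopkins and Hovey \cite{HH}. The additional step taken here is Proposition \ref{prop:K}, which makes the approximation compatible with smash products over $MSpin$ at the prime $2$.

\section{The {\Ca} of a $\Sigma$-Manifold}

All {\Ca}s are real and graded, tensor products follow the Koszul sign rule, and $KO^{-n}(A)=KK(A,\Cl_n)$. Dirac operators are Clifford-linear. We fix non-empty closed Riemannian spin manifolds $P_1,\dots,P_r$, of dimensions $p_i$.

\begin{defn}
A \emph{spin $\Sigma$-manifold} is a compact spin manifold $M$ with faces $\partial_1M,\dots,\partial_rM$ and compatible spin identifications
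\[
\partial_IM=\bigcap_{i\in I}\partial_iM\cong\beta_IM\times P^I,\qquad P^I=\prod_{i\in I}P_i,
\]
as in \cite[Definition 2.1]{Ros}. The $\beta_IM$, including $\beta_\emptyset M=M$, are its \emph{strata}. Collapsing the factors $P^I$ gives the space $M_\Sigma$. A metric is \emph{adapted} if near each $\partial_IM$ it is the product of a metric on $\beta_IM$, the given metric on $P^I$, and a flat collar.

Attaching half-infinite cylinders to the faces, as in \cite{Hig,Ros}, gives a complete manifold $N$. Let $t_i\colon N\to[0,\infty)$ be the coordinate of the $i$-th cylinder, extended by zero. The set where $t_i>0$ for all $i\in I$ is $N_I\times P^I\times(0,\infty)^I$, where $N_I$ is $\beta_IM$ with its own cylinders attached.
\end{defn}

\begin{defn}\label{def:alg}
Let $D_i$ be the Dirac operator of $P_i$. Let $V_i$ be the lowest eigenspace of $D_i^2$, and $\Pi_i$ the projection onto it. Thus $V_i$ is a non-zero finite-dimensional graded $\Cl_{p_i}$-module containing $\ker D_i$. Put $\cB_i=\operatorname{End}_{\Cl_{p_i}}(V_i)$ and
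\begin{align*}
C^*(\pt;P_i)&=\{a\in C_0([0,\infty),\cB_i)\mid a(0)\in\bR\cdot1\},\\
\fA_\Sigma=C^*(\pt;\Sigma)&=C^*(\pt;P_1)\otimes\dots\otimes C^*(\pt;P_r).
\end{align*}
Elements of $C(M_\Sigma)\otimes\fA_\Sigma$ are functions on $M_\Sigma\times[0,\infty)^r$. We define $C^*(M;\Sigma)$ to be the algebra of their restrictions to the closed set
\[
\{(x,t)\mid x\text{ lies in the image of }\partial_iM\text{ whenever }t_i>0\}.
\]
For a finite complex $X$ we write $\bE^\Sigma_n(X)=KO^{-n}(C(X)\otimes\fA_\Sigma)$.
\end{defn}

For $k$ points, $\cB=M_k(\bR)$ and $C^*(\pt;\bZ/k)$ is the algebra of \cite{Ros}. In that case $C^*(M;\bZ/k)$ is the subalgebra of Rosenberg's groupoid algebra whose image in $C(M)$ lies in $C(M_\Sigma)$.

\begin{prop}\label{prop:les}
Let $\Sigma'=(P_1,\dots,P_{r-1})$, and let $\alpha(P_r)\in KO_{p_r}$ be the index of $D_r$. There is a natural exact sequence
\[
\cdots\to\bE^{\Sigma'}_{n-p_r}(X)\xrightarrow{\alpha(P_r)}\bE^{\Sigma'}_n(X)\to\bE^\Sigma_n(X)\xrightarrow{\ \beta\ }\bE^{\Sigma'}_{n-p_r-1}(X)\to\cdots,
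\]
where $\beta$ is restriction to the ideal of functions vanishing at $t_r=0$.
\end{prop}

\begin{proof}
The algebra $C^*(\pt;P_r)$ is the mapping cone of $\bR\to\cB_r$. Since $\Cl_{p_r}$ is graded simple, $V_r$ is a Morita equivalence between $\cB_r$ and $\Cl_{p_r}$. It carries the class of $\bR\to\cB_r$ to $[V_r]\in KK(\bR,\Cl_{p_r})$. This class is $\alpha(P_r)$, because $D_r$ is odd and invertible on $V_r\ominus\ker D_r$. Now take the Puppe sequence.
\end{proof}

\section{The analytic index}

We need the index for a slightly larger class of objects. The group $G=PSp(3)$ acts isometrically on $\HP$, and the vertical tangent bundle of the universal $\HP$-bundle over $BG$ is spin \cite{St1}.

\begin{defn}\label{def:cycle}
An \emph{$m$-cycle} is defined like a spin $\Sigma$-manifold, but has $m$ further faces $\partial_jM$, $r<j\le r+m$. Each of these is an $\HP$-bundle over $\beta_jM$ with structure group $G$. Each $\partial_IM$ is the fiber product over $\beta_IM$ of the corresponding bundles and products, compatibly as $I$ varies. The space $M_\Sigma$ is obtained by collapsing all these fibers. A cycle \emph{over $X$} comes with a map $f\colon M_\Sigma\to X$. Bordisms are defined in the same way, with one more face. A $0$-cycle is a spin $\Sigma$-manifold.
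\end{defn}

Choose $G$-connections and metrics on the $\beta_IM$ by downward induction on $I$, so that the faces carry connection metrics and have product collars. Form $N$ as before. On the $j$-th cylinder, $j>r$, multiply the fiber metric by $\lambda(t_j)^2$. Here $0<\lambda\le1$, $\lambda=1$ near $0$, and the first two derivatives of $\log\lambda$ have absolute value at most $1$. By O'Neill's formula, there are $c,c'>0$ independent of $\lambda$ such that
\begin{equation}\label{eq:oneill}
\scal\ \ge\ c\sum_{j>r,\ t_j>0}\lambda(t_j)^{-2}-c'
\end{equation}
on $N$ and on every $N_I$ with $I\subseteq\{1,\dots,r\}$. Indeed, the fibers contribute the first term. The base, the curvature of the connections and the warping contribute bounded terms. In this section we fix a $\lambda$ that is a multiple of $e^{-t}$ for large $t$.

For $i\le r$, the spinor bundle on $\{t_i>0\}$ is a tensor product with that of $P_i$. So $D_i$, $\Pi_i$, $\cB_i$ and
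\[
\Gamma_i=\operatorname{sign}(D_i)(1-\Pi_i)
\]
act on spinors there. Let $a\in C^*(\pt;P_i)$ act on the $L^2$ spinors of $N$ by
\[
a(0)+\bigl(a(t_i)-a(0)\bigr)\Pi_i .
\]
These representations graded-commute with each other and with $C(M_\Sigma)$. Together they give a representation of $C(M_\Sigma)\otimes\fA_\Sigma$, which factors through $C^*(M;\Sigma)$.

Choose a smooth non-decreasing $\rho$ with $\rho=0$ near $0$ and $\rho'=1$ near $\infty$. If $D$ is the Dirac operator of $N$, put
\[
\cD=D+\sum_{i\le r}\rho(t_i)\Gamma_i .
\]

\begin{prop}
The operator $\cD$ is essentially self-adjoint and defines a class $[\cD]\in KO^{-n}(C^*(M;\Sigma))$, where $n=\dim M$.
\end{prop}

\begin{proof}
Compactly supported cut-off functions of the variables $t_i/T$ commute with the added terms, and their commutators with $D$ are $O(1/T)$. Together with elliptic regularity this gives essential self-adjointness.

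Take $a\in C^*(\pt;P_i)$ smooth, compactly supported and constant near $0$. Its commutator with $\cD$ involves only $a'$ and the bounded operator $D_i\Pi_i$, so it is bounded. Smooth functions on $M$ that are pulled back from $\beta_iM$ near each face also have bounded commutators. These elements generate a dense subalgebra.

The operator $\Gamma_i$ commutes with $D_i$, and anticommutes with $D-D_i$ and with the other $\Gamma$'s. Hence
\begin{equation}\label{eq:square}
\cD^2=D^2+\sum_{i\le r}\Bigl(\bigl(\rho(t_i)^2+2\rho(t_i)|D_i|\bigr)(1-\Pi_i)+\rho'(t_i)\,c(dt_i)\Gamma_i\Bigr),
\end{equation}
where $c(\cdot)$ is Clifford multiplication. By the Lichnerowicz formula and \eqref{eq:oneill}, the graph norm of $u$ therefore bounds
\[
\|\nabla u\|,\qquad \|\rho(t_i)(1-\Pi_i)u\|\ \ (i\le r),\qquad \|e^{t_j}u\|\ \ (j>r).
\]
An element $a$ of the dense subalgebra kills the range of $\Pi_i$ where $t_i$ is large. So $au$ is uniformly small outside large compact sets, for $u$ in the unit ball of the graph norm. Rellich's lemma shows that $a(1+\cD^2)^{-1/2}$ is compact. Thus $\cD$ is an unbounded Kasparov module \cite{BJ}.
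\end{proof}

\begin{defn}\textbf{(the analytic $\Sigma$-index)}
For a cycle $(M,f)$ over $X$, let $\inda(M,f)\in\bE_n^\Sigma(X)$ be the pull-back of $[\cD]$ along
\[
C(X)\otimes\fA_\Sigma\to C^*(M;\Sigma).
\]
For $X=\pt$ we write $\inda(M)$. For a real vector bundle $E$ on $M_\Sigma$, the index of the twisted operator is
\[
\inda(D_E)=[E]\otimes_{C(M_\Sigma)}\inda(M,\mathrm{id})\in\bE^\Sigma_n(\pt).
\]
\end{defn}

For $\Sigma=(\bZ/k)$ and $m=0$ we have $\cD=D$, and $\inda(M)$ is the analytic index of \cite{Ros}.

\begin{prop}\label{prop:formal}
\leavevmode
\begin{enumerate}
\item The index commutes with external products by closed spin manifolds over a space $Y$.
\item The map $\bE^{\Sigma'}_n(X)\to\bE^\Sigma_n(X)$ preserves the index of a cycle with $\partial_rM=\emptyset$. For every cycle, $\beta\inda(M,f)=\pm\inda(\beta_rM,f)$, with a sign depending only on the dimensions.
\item The index is independent of the metric, the connections and $\rho$, and is a bordism invariant.
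\end{enumerate}
\end{prop}

\begin{proof}
For a product, $\cD$ is the sum of the two operators, and this represents the external Kasparov product \cite{BJ}. That proves (1). The first part of (2) holds because $C^*(\pt;P_r)$ then acts by evaluation at $0$.

For the second part, the essential subspace of the ideal is
\[
V_r\otimes L^2(0,\infty)\otimes L^2(N_r).
\]
On it $\Gamma_r=0$ and $D_r$ is bounded. So up to a bounded term, $\cD$ agrees there with the operator $\cD'=D_\bR+\cD_{\beta_rM}$ on $V_r\otimes L^2(\bR)\otimes L^2(N_r)$. Smooth compactly supported elements of the ideal thus intertwine the two domains, and intertwine $\cD$ and $\cD'$ up to bounded operators. The resolvent integral for the bounded transform \cite{BJ} shows that the two bounded transforms differ by a compact operator after multiplication by the ideal. Hence the restricted class is the product of the Morita equivalence $V_r$, the suspension class $[D_\bR]$, and $\inda(\beta_rM,f)$.

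For (3), changing $\rho$ is a bounded perturbation. Suppose $M$ bounds $W$, and extend the metric and connections over $W$. Regard $W$ as a cycle with one more singularity, a single point, whose Bockstein is $M$. The algebra of this singularity is the contractible algebra $C_0[0,\infty)$. So the index of $W$ lies in the zero group, and (2) gives $\inda(M,f)=0$. Applied to $M\times[0,1]$, this also gives independence of the choices.
\end{proof}

\section{An approximation to connective $K$-theory}\label{sec:K}

Write $R=MSpin$. The orientation $\alpha\colon R\to ko\to KO$ is a map of commutative ring spectra \cite{Jo}. For $R$-modules, $\otimes$ denotes the smash product over $R$. Let
\[
\tau\colon Z=R\wedge S^8\wedge BG_+\to R
\]
be the $\HP$-transfer, and let $C$ be its cofiber. Put
\[
L=R/P_1\otimes\dots\otimes R/P_r,\qquad C^\infty=\operatorname{colim}_mC^{\otimes m}.
\]

\begin{lem}\label{lem:PT}
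The bordism group of $n$-dimensional $m$-cycles over $X$ is $\pi_n(C^{\otimes m}\otimes L\wedge X_+)$. This identification respects products with closed manifolds and the addition of an empty face. The cofiber sequence of the factor $R/P_r$ corresponds to the operations $\times P_r$, inclusion, and $\beta_r$.
\end{lem}

\begin{proof}
Use a commutative orthogonal model of $R$ \cite{Jo}. Embed each $P_i$ in a Euclidean space. Embed the universal $\HP$-bundle fiberwise over a compact approximation to $BG$; we pass to the colimit over these at the end. Multiplication by the resulting collapse maps defines a commutative $(r+m)$-cube, with total cofiber $C^{\otimes m}\otimes L$.

By downward induction on $I$, embed a cycle neatly in $\bR^q\times[0,\infty)^{r+m}$. We can arrange that near $\partial_IM$ the embedding is the fiber product of an embedding of $\beta_IM$ with the chosen ones. The collapse maps of the strata then fit together to give an element of the homotopy of the total cofiber. This construction respects the stated operations. It maps Baas's exact sequence \cite{Baas} for the removal of one face to the corresponding cofiber sequence. (The proof of that exact sequence is the same for a fibered face.) Thom's theorem and the five lemma complete the proof.
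\end{proof}

Let $H=H\bF_2$, let $H_*$ be mod $2$ homology, and let $\cA$ be the Steenrod algebra. A \emph{GEM} is a bounded below wedge of finite type of suspensions of $H$. We use the following published results.

\begin{itemize}
\item[(F1)] After localizing at $2$, $Z_*(X)\to R_*(X)\to ko_*(X)$ is exact for every spectrum $X$ (\cite{St2}; see \cite[Theorem 3.7]{RS}). The map $\alpha\tau$ is zero on homotopy. The ring $\pi_*R[\frac12]$ is polynomial on the K3 surface and classes $y_k\in\operatorname{im}\tau_*$ of degree $4k$, $k\ge2$ \cite{KS}.

\item[(F2)] The map $H_*R\to H_*ko$ has a section which is a map of comodule algebras. For a bounded below $R$-module $X$ of finite type, $H_*X$ is free over $H_*ko$, and naturally
\[
H_*X\cong\cA_*\,\square_{\cA(1)_*}\oH X,\qquad \oH X=\bF_2\otimes_{H_*ko}H_*X
\]
\cite[\S5]{St1}. In particular $\oH$ preserves short exact sequences in homology, and $\oH ko=\bF_2$.

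\item[(F3)] At $2$, $R$ is the wedge of a GEM and one summand for each partition of an integer $d\ge0$ with no part equal to $1$. The summand is $ko\langle4d\rangle$ for $d$ even and $ko\langle4d-2\rangle$ for $d$ odd. The projection for $d=0$ is $\alpha$ \cite{ABP}.

\item[(F4)] The ring $\pi_*R/\text{torsion}$ is the subring of a polynomial ring $\bZ[x_1,x_2,\dots]$, $|x_k|=4k$, consisting of all elements of degree $0$ mod $8$ and twice the elements of degree $4$ mod $8$ \cite[Chapter XI]{Stong}.

\item[(F5)] A bounded below $\cA(1)$-module with vanishing $Q_0$- and $Q_1$-homology is free \cite{AM}. A bounded below spectrum of finite type which is trivial away from $2$ and has $\cA$-free cohomology is a GEM. A map from a GEM to a bounded below spectrum of finite type is null if it is zero on $H_*$ \cite{Mar}.
\end{itemize}

Fix a simply connected spin $8$-manifold $B$ such that $\alpha(B)$ is the Bott class and $[B]$ has Adams filtration at least $4$. One exists by (F3). The Bott class has filtration $4$ in $ko$, and by adding copies of $\HP$ we can make the $ko\langle8\rangle$-component divisible by $16$.

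For $d$ even let $J_d=S^{4d}$. For $d$ odd let $J_d$ be the subcomplex of $ko\langle4d-2\rangle$ with one cell in each dimension from $4d-2$ to $4d+2$ and with cohomology the ``joker'' $\cA(1)/\cA(1)Sq^3$. We regard $J_d$ as a finite spectrum with $J_d[\frac12]=S^{4d}[\frac12]$. In both cases the summand in (F3) has cohomology $\cA\otimes_{\cA(1)}H^*J_d$. For $i=0,1$, the homology $H(H_*J_d;Q_i)$ is one-dimensional and lies in degree $4d$.

\begin{lem}\label{lem:gen}
There are maps $j_k\colon J_k\to R$, $k\ge2$, which factor through $\tau$ and have these properties.
\begin{enumerate}
\item For $i=0,1$, the ring $H(\oH R;Q_i)$ is polynomial on the images of the generators of the $H(H_*J_k;Q_i)$.
\item The ring $\pi_*R[\frac12]$ is polynomial on the K3 surface and the $j_k$.
\item $\alpha j_k$ is null-homotopic.
\end{enumerate}
\end{lem}

\begin{proof}
Work first at $2$. Each non-GEM summand in (F3) gives a map $J_d\to R$. We claim that these maps identify $\oH R$ with the sum of the $H_*J_d$ and a free module.

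Let $\mathcal M$ be the sum of the $H^*J_d$ and of one copy of $\cA(1)$ for each summand $H$. Restriction to the $J_d$, together with $\cA(1)$-linear retractions $\cA\to\cA(1)$, gives a map $H^*R\to\mathcal M$. All the summands are cyclic, so this map takes $\cA$-decomposables to $\cA(1)$-decomposables. The submodule $(\oH R)^*$ generates $H^*R$ over $\cA$, so it maps onto $\mathcal M$. The two have the same Poincar\'e series, and the claim follows.

Next we find the ring structure. The mod $2$ Hurewicz map of a non-GEM summand vanishes above its bottom degree. So in degrees $4$ mod $8$ the integral Hurewicz image is divisible by $2$ modulo torsion. The torsion in $H_*(R;\bZ)$ has order $2$. Thus (F4) gives ring maps
\[
\bZ[x_1,x_2,\dots]\to H_*(R;\bZ)/\text{torsion}\to H(H_*R;Q_0)\to H(\oH R;Q_0).
\]
The composite is onto. For $d$ even, the class of $J_d$ is the image of the bottom homotopy class. For $d$ odd, it is the image of half the generator of $\pi_{4d}ko\langle4d-2\rangle$, since the first $k$-invariant of that spectrum has order $2$. The target vanishes in degree $4$ and has the Poincar\'e series of $\bF_2[x_2,x_3,\dots]$. Hence it is that polynomial ring. For each $k\ge2$, choose a summand with $d=k$ whose class is indecomposable, and let $j_k$ be its map. This proves (1) for $Q_0$.

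The tensor square of the joker is the sum of a trivial and a free module \cite{AP}. So a product of the $j_k$ of total degree $4d$ is, modulo free summands, a map $H_*J_d\to\oH R$. A degree-preserving endomorphism of $H_*J_d$ is $0$ or $1$. Therefore the monomials in the $j_k$ have the same matrix, with respect to the summands of $\oH R$, in $Q_1$-homology as in $Q_0$-homology. This proves (1) for $Q_1$.

By (F1), applied to the dual of $J_k$, the map $j_k$ lifts to $Z$ at $2$. After multiplying by an odd integer, we have a lift $z$ in the finitely generated group $\Lambda=[J_k,Z]$. Property (1) depends only on $z$ modulo $2\Lambda$. Let $\ell\colon\Lambda\to\bZ[\frac12]$ be the coefficient of $y_k$. By (F1), $\ell(\Lambda)=2^e\bZ$ for some $e$. So $\ell(z+2\Lambda)$ contains $2^e$ or $2^{e+1}$, and we can arrange (2). Finally, (3) holds both at $2$ and away from $2$ by (F1).
\end{proof}

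Let $C_k$ be the cofiber of $R\wedge J_k\to R$, and put $K_0=\bigotimes_{k\ge2}C_k$. This is the colimit of the finite products, and it stabilizes in each degree. Lemma \ref{lem:gen} gives maps $C_k\to C$ and $C_k\to ko$ under $R$. Hence we have $R$-module maps under $R$,
\[
C^\infty\longleftarrow K_0\longrightarrow ko .
\]
The second is an equivalence away from $2$, since there the $j_k$ form a regular sequence generating $\ker\alpha_*$.

\begin{prop}\label{prop:K}
There is an $R$-module $K$, with a map $K\to K_0$ under $R$, such that the fiber $F$ of $K\to ko$ has these properties.
\begin{enumerate}
\item $F[\frac12]=0$ and $\oH F$ is free over $\cA(1)$.
\item $H_*F$ is torsion-free over the domain $H_*R$.
\item $H_*F\to H_*(C\otimes K_0)$ is zero.
\end{enumerate}
Moreover $K_0[B^{-1}]\to KO$ is an equivalence.
\end{prop}

\begin{proof}
Let $C_k'$ be the homotopy pushout of
\[
R\xleftarrow{\ j_k\ }R\wedge J_k\longrightarrow R\wedge J_k\wedge H,
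\]
and put $K=\bigotimes_kC_k'$. Collapsing $R\wedge J_k\wedge H$ gives maps $C_k'\to C_k$, and hence $K\to K_0$. These are equivalences away from $2$, so $F[\frac12]=0$.

The right-hand arrow of the pushout is injective in homology. So $H_*C_k'$ is free over $H_*R$, and it is spanned by the images of $H_*R$ and $H_*(R\wedge J_k\wedge H)$. The second image dies in $C_k$. By the K\"unneth theorem, $H_*K$ is free over $H_*R$, and its image in $H_*K_0$ lies in the image of $H_*R$.

Since $H_*K\to H_*ko$ is onto, $H_*F$ is its kernel, and (2) follows. The image in $H_*K_0$ of an element of $H_*F$ comes from some $a\in H_*R$ with $\alpha_*a=0$. By (F1) with $X=H$, this $a$ dies in $H_*C$. That proves (3).

For (1), let $K^{(k)}=C_2'\otimes\dots\otimes C_k'$ and $K^{(1)}=R$. There are short exact sequences
\[
0\to\oH K^{(k-1)}\otimes H_*J_k\to\oH K^{(k-1)}\oplus(\text{free})\to\oH K^{(k)}\to0 .
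\]
On $Q_i$-homology the first map is multiplication by the $k$-th generator in Lemma \ref{lem:gen}(1). By induction it is injective, and $H(\oH K^{(k)};Q_i)$ is the quotient of $H(\oH R;Q_i)$ by the generators with indices $2,\dots,k$. So the surjection $\oH K\to\bF_2$ is an isomorphism on $Q_0$- and $Q_1$-homology. Its kernel $\oH F$ is free by (F5).

In particular $F$ is a GEM. The class $B$ is zero in $H_*R$, so it acts as the null map on $F$ and on the fibers $R\wedge J_k\wedge H$ of the maps $C_k'\to C_k$. Thus $K_0[B^{-1}]\simeq K[B^{-1}]\simeq ko[B^{-1}]=KO$.
\end{proof}

\begin{defn}\label{def:k}
Let $s$ be the number of indices $i$ such that $p_i>0$ and $P_i$ has a non-zero Stiefel--Whitney number. Put $k(\Sigma)=\lceil(s-1)/4\rceil$. Thus $k(\Sigma)=0$ when $s\le1$.
\end{defn}

\begin{thm}\label{thm:kernel}
Let $X$ be a finite complex. If $x\in\pi_n(L\wedge X_+)$ vanishes in $\pi_n(ko\otimes L\wedge X_+)$, then $B^{k(\Sigma)}x$ vanishes in $\pi_*(C^{\otimes m}\otimes L\wedge X_+)$ for some $m$.
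\end{thm}

\begin{proof}
The image of $x$ in $K\otimes L\wedge X_+$ lifts to some $y\in\pi_n(F\otimes L\wedge X_+)$. It suffices to show that $B^{k(\Sigma)}y$ dies in $C\otimes K_0\otimes L\wedge X_+$. If some $P_i$ consists of an odd number of points, then $F\otimes L=0$ and there is nothing to prove.

Otherwise exactly $s$ of the $P_i$ are non-zero in $H_*R$. Write
\[
L\wedge X_+=L_0\otimes L_1\otimes L_2 .
\]
Here $L_0$ consists of $X_+$ and all the factors $R/P_i$ with $P_i$ zero in $H_*R$. The module $L_1$ is one of the remaining factors, say $R/P$, and $L_2$ is the product of the other $s-1$. If $s=0$, take $L_1=L_2=R$.

The $H\wedge R$-module $H\wedge L_0$ is free, so
\[
H_*(F\otimes L_0)=H_*F\otimes_{H_*R}H_*L_0 .
\]
This module is torsion-free. Also $\oH(F\otimes L_0)$ is an iterated extension of shifts of $\oH F$, so it is free over $\cA(1)$. Put $F_1=F\otimes L_0\otimes L_1$. If $s\ge1$, multiplication by $P$ is injective on $H_*(F\otimes L_0)$, and $H_*F_1$ is its cokernel. As $\cA(1)$ is self-injective, $\oH F_1$ is free. In all cases, then, $F_1$ is a GEM and $H_*F_1$ is a quotient of $H_*F\otimes H_*L_0$. By Proposition \ref{prop:K}(3) and (F5), the map
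\[
F_1\to C\otimes K_0\otimes L_0\otimes L_1
\]
is null. This proves the theorem for $s\le1$.

For $s\ge2$, filter $L_2$ by the number of top cells. The cofiber $F_2$ of $F_1\to F_1\otimes L_2$ then has $s-1$ layers, each a GEM. Multiplication by $B^{k(\Sigma)}$ on $F_2$ has Adams filtration at least $s-1$. So it is a composite of $s-1$ maps that vanish on $H_*$. Applying (F5) to one layer at a time shows that it is null. Hence $B^{k(\Sigma)}y$ comes from $\pi_*F_1$, and so dies as required.
\end{proof}

\section{The index theorem}

\begin{defn}\textbf{(the topological $\Sigma$-index)}
Put $KO_n^\Sigma(X)=\pi_n(KO\otimes L\wedge X_+)$. A spin $\Sigma$-manifold $(M,f)$ over $X$ has a Pontryagin--Thom class in $\pi_n(L\wedge X_+)$. Its image under $\alpha\otimes1$ is $\indt(M,f)\in KO^\Sigma_n(X)$.
\end{defn}

\begin{thm}[$\Sigma$-manifold index theorem]\label{thm:index}
For every $\Sigma$ there is an isomorphism
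\[
\Theta\colon KO_n^\Sigma(X)\xrightarrow{\ \cong\ }KO^{-n}\bigl(C(X)\otimes C^*(\pt;\Sigma)\bigr),
\]
natural in the finite complex $X$, such that every spin $\Sigma$-manifold $(M,f)$ over $X$ satisfies
\[
\inda(M,f)=\Theta\bigl(\indt(M,f)\bigr).
\]
The map $\Theta$ respects external products with $KO_*(Y)$ and, up to sign, the Bockstein sequences. For a real vector bundle $E$ on $M_\Sigma$,
\[
\inda(D_E)=\Theta\bigl\langle[E],\indt(M,\mathrm{id})\bigr\rangle .
\]
\end{thm}

\begin{proof}
By Lemma \ref{lem:PT} and Proposition \ref{prop:formal}, the analytic index of cycles defines natural maps
\[
\pi_n(K_0\otimes L\wedge X_+)\to\pi_n(C^\infty\otimes L\wedge X_+)\xrightarrow{\ \inda\ }\bE_n^\Sigma(X).
\]
They respect external products with $R_*(Y)$, and $B$ acts invertibly on the target. So the composite extends over the localization at $B$. By Proposition \ref{prop:K}, that localization is $KO^\Sigma_n(X)$. Call the extension $\Theta$. The maps $C^\infty\leftarrow K_0\to KO$ are under $R$, so $\Theta\circ\indt=\inda$ on spin $\Sigma$-manifolds.

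Suppose $r=0$. The map $R_*(X)[B^{-1}]\to KO_*(X)$ is onto \cite{KS,HH}. The usual isomorphism between topological and analytic $KO$-homology sends the orientation class of a closed spin manifold to its Dirac class; this is the Atiyah--Singer theorem in its $K$-homology form (cf.\ \cite{BHS}). Hence $\Theta$ is that isomorphism.

For $r>0$, Proposition \ref{prop:formal} shows that $\Theta$ maps the exact sequence of the factor $R/P_r$ to the sequence of Proposition \ref{prop:les}, up to sign. By induction on $r$ and the five lemma, $\Theta$ is an isomorphism.

Since $R_*(Y)[B^{-1}]\to KO_*(Y)$ is onto, $\Theta$ respects external products with $KO_*(Y)$. By Spanier--Whitehead duality, pairing with a class in $KO^0(X)$ is a composite of three operations: external product with a class in some $KO_*(Y)$, push-forward along a map $Y\times X\to S^q$, and desuspension. The map $\Theta$ commutes with all three, which gives the last formula.
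\end{proof}

\begin{rem}
The construction of $\Theta$ uses the choices made in Section \ref{sec:K}, but these are made once, independently of $M$ and $X$. For $\Sigma=(\bZ/k)$ the theorem is the real mod $k$ index theorem for Dirac operators.

For $\Sigma=(\eta)$ the index lies in $\pi_n(KO/\eta)=KU_n$. Its Bockstein is, up to sign, the index of $\beta M$, which is the $\eta$-index of \cite[Theorem 4.8]{Ros}. When $8\mid n$, that $\eta$-index lies in $KO_{n-2}=0$. Ours lies in $\bZ$, and equals the $\widehat A$-genus on closed manifolds. For $P$ a K3 surface, which is not stably parallelizable, and $8\mid n$, we get an index in $\bZ/4$.
\end{rem}

\section{Applications to \psc}

\begin{defn}
A \emph{metric of \psc} on a $\Sigma$-manifold is an adapted metric for which every stratum has \psc.
\end{defn}

If the $P_i$ are scalar-flat, as in \cite[Definition 5.1]{Ros}, the condition on $M$ implies the condition on the other strata. We do not assume this.

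\begin{thm}\label{thm:obstr}
If a spin $\Sigma$-manifold $M$ has a metric of \psc, then $\inda(M)=0$.
\end{thm}

\begin{proof}
Let $\scal\ge4\kappa>0$ on all strata. Choose smooth $\chi_0,\chi_1$ with $\chi_0^2+\chi_1^2=1$, $\chi_1=0$ on $[0,1]$, and $\chi_1=1$ on $[2,\infty)$. On $N_I\times P^I\times(0,\infty)^I$ the Lichnerowicz formula for $N_I$ gives $D^2\ge\kappa+\sum_{i\in I}D_i^2$. Localizing with the functions $\prod_{i\in I}\chi_1(t_i/T)\prod_{i\notin I}\chi_0(t_i/T)$, whose squares sum to $1$, we get
\[
D^2\ge\kappa-O(T^{-2})+\sum_i\chi_1(t_i/T)^2D_i^2 .
\]
Choose $\rho$ with $\rho'\le\rho^2+\delta$, where $r\delta<\kappa/2$. Let $\sigma$ increase from $0$ on $[0,2]$ to $1$ on $[3,\infty)$, and consider the bounded perturbation
\[
\cD_T=\cD-\sum_i\sigma(t_i/T)D_i\Pi_i .
\]
Its square differs from \eqref{eq:square} by $-\sum_i(2\sigma-\sigma^2)(t_i/T)D_i^2\Pi_i+O(1/T)$. Since $2\sigma-\sigma^2\le\chi_1^2$, we have $\cD_T^2\ge\kappa/4$ for large $T$. Fix such a $T$ and put $U=\operatorname{sign}\cD_T$.

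For $v\ge1$ let $\pi_v$ be the representation of $\fA_\Sigma$ composed with the automorphism $a(t)\mapsto a(t/v)$. Take $a\in C^*(\pt;P_i)$ smooth, compactly supported and constant near $0$. For large $v$, the operator $\pi_v(a)$ is a constant scalar wherever $\sigma(t_i/T)\ne1$. Elsewhere the term $D_i\Pi_i$ has been cancelled. Hence $\|[\cD_T,\pi_v(a)]\|=O(1/v)$.

As $\cD_T$ is invertible, the resolvent integral for $U$ gives $\|[U,\pi_v(a)]\|\to0$. These commutators are compact and norm-continuous in $v$, and $U^2=1$. So $(\pi_v,U)$ is a Kasparov module for the pair $(\fA_\Sigma,\ C_0[1,\infty)\otimes\Cl_n)$. Its value at $v=1$ is $\inda(M)$, and $C_0[1,\infty)$ is contractible.
\end{proof}

\begin{prop}\label{prop:bord}
If a spin $\Sigma$-manifold $M$ bounds as an $m$-cycle, then it is bordant to a spin $\Sigma$-manifold with \psc.
\end{prop}

\begin{proof}
Let $W$ be a null-bordism. Its $\HP$-faces are disjoint from $M$. Attach cylinders to those faces only, and take $\lambda$ equal to a small constant on some interval $[T,\infty)$. By \eqref{eq:oneill}, all strata $\beta_I$, $I\subseteq\{1,\dots,r\}$, have \psc{} wherever some $t_j\ge T$.

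Let $\varphi\ge0$ be smooth and convex, vanishing exactly on $(-\infty,0]$. The region
\[
\sum_{j>r}\varphi(t_j-T-1)\le1
\]
is a $\Sigma$-bordism from $M$ to the level set $M'$ where equality holds. Near a point of $M'$, let $J=\{j>r\mid t_j>T\}$. The ambient metric there is a product $Y\times\bR^J$, with $Y$ of \psc, and $M'$ is the product of $Y$ with a convex hypersurface. By the Gauss equation $M'$ has \psc. The same argument applies to each stratum.
\end{proof}

The next result is a version of Botvinnik's surgery theorem \cite{Bot}. We include a proof because our $P_i$ and their metrics are arbitrary.

\begin{prop}\label{prop:surgery}
Suppose all strata of the spin $\Sigma$-manifold $M$ are non-empty, simply connected and of dimension at least $5$. If $M$ is bordant to a spin $\Sigma$-manifold $M'$ with \psc, then $M$ has a metric of \psc.
\end{prop}

\begin{proof}
Let $W$ be the bordism.

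\emph{Step 1: we may assume each $\beta_IW$ is $2$-connected.} Proceed by decreasing $|I|$. Since $\beta_IW$ is spin and of dimension at least $6$, interior surgeries make it $2$-connected. Let $\mathcal T$ be their trace, extended by a half-infinite cylinder on the old manifold. Choose a Morse function $h\colon\mathcal T\to[0,\infty)$ such that $h^{-1}(0)$ is the new manifold, and $h$ is the product coordinate over $\partial\beta_IW$ and where $h\ge\frac12$. Replace the neighborhood $\beta_IW\times[0,1)^I\times P^I$ by
\[
\Bigl\{(y,u)\in\mathcal T\times[0,1)^I\Bigm| h(y)=\sum_{i\in I}u_i\Bigr\}\times P^I .
\]
This performs the surgeries. It leaves the ends of $W$ unchanged, and alters only the strata $\beta_JW$ with $J\subseteq I$.

We now extend the metric of $M'$ over the $\beta_IW$ by decreasing $|I|$. Suppose this has been done for $|I|>q$.

\emph{Step 2: we may assume the products $\beta_JW\times P_j$, for $j\in J$ and $|J|>q$, have \psc.} In all the strata already treated, attach to each face $\partial_i$ a long cylinder along which the metric of $P_i$ is slowly multiplied by a factor growing from $1$ to $b$. Up to an arbitrarily small error, the new scalar curvatures have the form
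\[
\scal(\beta_J)+\sum_i\theta_i\scal(P_i),\qquad 0\le\theta_i\le1 .
\]
These are convex combinations of old scalar curvatures of treated strata. So they have a positive lower bound independent of $b$. For large $b$ the products in question are therefore positive. Multiplying all the metrics by $1/b$ restores the given metrics on the $P_i$.

\emph{Step 3: the extension.} Let $|I|=q$ and $Y=\beta_IW$. One face of $Y$ is $Y_*=\beta_IM$. The others, $Y_1,\dots,Y_l$, carry compatible metrics of \psc{} with product collars. The collar coordinates give a map $u=(u_1,\dots,u_l,u_*)\colon Y\to[0,1]^{l+1}$.

Choose a regular neighborhood $Y^\flat$ of $Y_1\cup\dots\cup Y_l$ which is the preimage of a region in this cube. Take the remaining boundary of the region to be a smooth hypersurface $S$ that agrees with $\{u_*=0\}$ near the faces $\{u_j=0\}$, $1\le j\le l$. Take $S$ also to be invariant under translation in each coordinate where that coordinate is near $1$. Modify the flat metric of the region so that it has a product collar along $S$. Do this keeping it flat near the faces $\{u_j=0\}$, and a product in each coordinate where that coordinate is near $1$.

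Locally $Y^\flat$ is the product of a piece of this region with an intersection of faces, and the latter has \psc. Scale the metric of the region by a large constant, lengthening the collars in all treated strata accordingly. Then $Y^\flat$ has \psc{} and product collars.

The pair $(Y,Y_*)$ is $2$-connected and $\dim Y\ge6$. By \cite{Wall}, $Y$ is obtained from $Y^\flat$ by attaching handles of index at most $\dim Y-3$ to the interior of the face $u^{-1}(S)$. The construction of Gromov--Lawson and Gajer \cite{GL,Gaj} extends \psc{} over such handles. It gives a product metric near the new boundary and changes nothing near the other faces.

At the end of the induction, restrict the metric to $M$.
\end{proof}

\begin{thm}\label{thm:psc}
Let $\Sigma$ be any finite list of closed Riemannian spin manifolds. Let $M^n$ be a spin $\Sigma$-manifold whose strata are all non-empty, simply connected and of dimension at least $5$. Then
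\[
\inda(M)=0\iff M\times B^{k(\Sigma)}\text{ has a metric of \psc}.
\]
In particular, suppose $r=1$, or more generally that at most one $P_i$ of positive dimension has a non-zero Stiefel--Whitney number. Then $M$ itself has a metric of \psc{} if and only if $\inda(M)=0$.
\end{thm}

\begin{proof}
Multiplication by $B$ is the periodicity isomorphism on indices. So Theorem \ref{thm:obstr} gives the implication from right to left.

Conversely, suppose $\inda(M)=0$. By Theorem \ref{thm:index}, $[M]$ vanishes in $\pi_n(KO\otimes L)$. The cells of the $R$-module $L$ have dimension at most $\sum(p_i+1)\le n-5$, and the homotopy of $KO/ko$ lies in negative degrees. Hence $\pi_{n+1}((KO/ko)\otimes L)=0$, and $[M]$ already vanishes in $\pi_n(ko\otimes L)$.

By Theorem \ref{thm:kernel} and Lemma \ref{lem:PT}, $M\times B^{k(\Sigma)}$ bounds as an $m$-cycle for some $m$. Propositions \ref{prop:bord} and \ref{prop:surgery} now give the metric.
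\end{proof}

\begin{rem}
All four lists in \cite{Bot} have $s\le1$. So does any list formed from finite sets, tori, K3 surfaces and one further arbitrary spin manifold. The theorem also shows that, in these cases, existence of a metric of \psc{} does not depend on the metrics chosen on the $P_i$.

We have not been able to remove the factor $B^{k(\Sigma)}$ when $s\ge2$, and we know no example where it is needed. It enters only in the last paragraph of the proof of Theorem \ref{thm:kernel}, because $F\otimes L$ need not be a GEM. The index theorem and Theorem \ref{thm:obstr} hold without this restriction.
\end{rem}

\end{document}
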